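\documentclass{amsart}
\usepackage[matrix,arrow]{xy}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tot}{\operatorname{tot}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\sset}{s\mathcal{S}et}
\newcommand{\om}{\mathbf{\Omega}}
\newcommand{\delom}{\mathbf{\Delta}\circlearrowright\mathbf{\Omega}}
\newcommand{\bi}[2]{[#1\circlearrowright #2]}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\psh}{\sset^{\C^{op}}}

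\title{Segal operads and homotopy colimits of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that simplicial operads and Segal operads have Quillen equivalent model categories. The nerve of a free operad is the homotopy colimit of its labelled trees, and this observation replaces the filtrations and anodyne extensions of earlier proofs. We then obtain the two equivalences of Bergner and Hackney for operads with a group action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dendroidal nerve of Moerdijk and Weiss \cite{mw} turns an operad into a diagram indexed by trees, whose value at a tree is the product of its values at the vertices. In a Segal operad this product decomposition holds only up to weak equivalence. As with Segal monoids \cite{simpmon}, weakening the condition does not change the homotopy theory.

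\begin{thm}\label{T:main}
The nerve is a right Quillen equivalence from simplicial operads to the model category for Segal operads.
\end{thm}

Cisinski and Moerdijk \cite{cm} deduced the equivalence of these homotopy theories from their comparison for colored operads. That comparison rests on showing that the nerve preserves certain pushouts up to inner anodyne extension. Bergner and Hackney \cite{bh} gave a one-color proof. It filters the nerve of a free operad by the number of vertices, analyzes external boundaries of trees, computes Kan extensions to the algebraic theory of operads, and applies the rigidification theorem of Badzioch and Bergner \cite{badzioch}, \cite{multisort}. Boavida de Brito, Horel and Robertson \cite[\S 4]{bhr} have a short argument using free resolutions, but they import the case of a free operad from \cite{bh}.

Our proof has two steps. A cofibrant object is free in each simplicial degree, so it suffices to show that the generating corollas of a free operad are locally equivalent to its nerve. This map is the homotopy colimit of the Segal maps of all trees labelled by generators, as one sees by exhibiting an initial object in each of two categories. No filtration, anodyne extension or rigidification theorem is used, and the only results quoted are general facts about model categories.

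The ingredients have precedents. Reduction to free objects one simplicial degree at a time appears in \cite{badzioch}, \cite{simpmon} and \cite{bh}. The first initial object is the generic--free factorization from the nerve theorem \cite{weber}, \cite{bmw}, described for trees in \cite{kock}. Chu and Haugseng \cite{ch} use that factorization to compute free Segal objects in an $\infty$-categorical setting. Their formula is the closest antecedent of Proposition~\ref{P:free}, which we prove without their theory of algebraic patterns.

We also prove the two equivariant theorems of \cite{bh}.

\begin{thm}\label{T:fixed}
For a discrete group $G$, the nerve is a right Quillen equivalence from simplicial operads with a $G$-action to the model category for Segal operads with a $G$-action.
\end{thm}

\begin{thm}\label{T:varying}
The nerve is a right Quillen equivalence from simplicial operads with an action of a varying simplicial group to the model category for Segal operads with a simplicial group action.
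\end{thm}

In each case the meaning of ``action'' is the one imposed by the indexing category used in \cite{bh}; see Section~\ref{S:actions}. Theorem~\ref{T:fixed} follows formally from Theorem~\ref{T:main}. Theorem~\ref{T:varying}, whose proof is only indicated in \cite{bh}, reduces to free objects in the same way, but here the free objects do require a filtration. All three theorems also hold in the form stated in the body of \cite{bh}, with homotopy algebras in place of strict ones.

Sections~\ref{S:background} and~\ref{S:local} collect background and set up the local model structures. Section~\ref{S:comparison} proves Theorem~\ref{T:main}, and Section~\ref{S:actions} treats group actions. Two computations needed only for Theorem~\ref{T:varying} are postponed to Section~\ref{S:technical}.

\section{Background}\label{S:background}

\subsection{Trees and free operads}

A tree $T$ generates a colored symmetric operad, also written $T$, with the edges as colors and the vertices as generators. Its operations are the subtrees with an ordering of their leaves. The maps of these operads form the category $\om$. We take its objects to be planar trees, one from each planar isomorphism class; maps need not respect the planar structure. We write $\eta$ for the tree with no vertices, $C_n$ for the corolla with $n$ inputs, $V(T)$ for the set of vertices of $T$, and $\tot T$ for the composite of all these vertices.

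Let $P$ be a colored operad freely generated by a set $B$ of operations. A \emph{$B$-tree} is a map $t\colon T\to P$ which sends each vertex, with its inputs in planar order, to an element of $B$. By the usual description of free operads, an operation of $P$ is a $B$-tree together with an ordering of its leaves, and composition is grafting.

\begin{lem}\label{L:subst}
\begin{enumerate}
\item A map of $B$-trees over $P$ takes vertices to vertices, preserving labels and the order of inputs. It is determined by the image of the root.
\item Every map $y\colon R\to P$ from a tree has a factorization $R\xrightarrow{u}T\xrightarrow{t}P$ which is initial among its factorizations through $B$-trees. Here $t$ is the $B$-tree of $y(\tot R)$, and $u$ preserves the root.
\end{enumerate}
\end{lem}

\begin{proof}
A subtree of a $B$-tree composes to an element of $B$ only if it is a single vertex with that label and with its inputs in planar order. This gives the first claim of (1), and the second follows by moving up from the root.

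For (2), replace each vertex $v$ of $R$ by the $B$-tree $T_v$ of $y(v)$, matching the ordered leaves of $T_v$ with the inputs of $v$. If $y(v)$ is an identity, this deletes $v$ and identifies its two edges. We obtain $T$, $u$ and $t$. Given another factorization $y=t'u'$, the equation $t'u'(v)=y(v)$ identifies the subtree $u'(v)$ with $T_v$. These identifications agree with $u'$ on the edges of $R$, so they glue to a map $j$ with $ju=u'$ and $t'j=t$. It is unique by (1).
\end{proof}

\subsection{Model categories}

We use the following standard facts.
\begin{enumerate}
\item[(M1)] Simplicial algebras over a multi-sorted algebraic theory form a simplicial model category, with weak equivalences and fibrations detected in each sort \cite[II.4]{quillen}.
\item[(M2)] A left proper cellular simplicial model category has a left Bousfield localization at any set $S$ of maps. It is again cellular and simplicial, with the same cofibrations. Its fibrant objects are the $S$-local ones, and a local equivalence between these is a weak equivalence. If the maps in $S$ have cofibrant sources and targets, a left Quillen functor sending them to weak equivalences remains left Quillen on the localization \cite[4.1.1, 3.2.13, 3.3.18]{hirschhorn}.
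\item[(M3)] A Quillen pair is a Quillen equivalence if the right adjoint reflects weak equivalences between fibrant objects and the derived unit is a weak equivalence on cofibrant objects. Quillen equivalences satisfy two-out-of-three \cite[1.3.15, 1.3.16]{hovey}.
\item[(M4)] In a simplicial model category, the Bousfield--Kan homotopy colimit preserves weak equivalences between objectwise cofibrant diagrams \cite[18.5.3]{hirschhorn}. For simplicial sets, the homotopy colimit is naturally equivalent to the colimit in the case of coproducts, filtered diagrams, pushouts along a monomorphism and free group actions. Over $\mathbf{\Delta}^{op}$ it is naturally equivalent to the diagonal \cite[XII]{bk}.
\end{enumerate}

Homotopy colimits of simplicial presheaves are formed levelwise, and presheaves of sets are regarded as discrete simplicial presheaves.

\begin{lem}\label{L:initial}
Let $D$ be an $I$-indexed diagram of presheaves of sets, with a cocone to a presheaf of sets $Y$. For $y\in Y(c)$, let $I_y$ be the category of pairs $(i,z)$ with $z\in D_i(c)$ lying over $y$; its maps are the arrows of $I$ carrying one element to the other. If every $I_y$ has an initial object, then $\hocolim D\to Y$ is a levelwise weak equivalence.
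\end{lem}

\begin{proof}
At $c$, the homotopy colimit is the disjoint union of the classifying spaces of the categories $I_y$, and these are contractible.
\end{proof}

\section{Localized model structures on reduced presheaves}\label{S:local}

Let $\C$ be a small category with an object $e$ such that
\begin{equation}\label{E:R}
\text{each object has at most one map to $e$, and any such map has a section.}
\end{equation}
Write $h_c$ for the presheaf represented by $c$. A simplicial presheaf $X$ is \emph{reduced} if $X(e)$ is a point. The inclusion $\psh_*\subseteq\psh$ of the reduced presheaves has a left adjoint $r$. If $c$ maps to $e$, then $rX(c)$ is the pushout of $*\leftarrow X(e)\to X(c)$; otherwise $rX(c)=X(c)$. By \eqref{E:R} the map $X(e)\to X(c)$ is injective, so $r$ preserves levelwise weak equivalences.

By (M1), $\psh_*$ has a simplicial model structure with levelwise weak equivalences and fibrations. Its generating cofibrations are the maps
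\begin{equation}\label{E:gen}
r(h_c\times\partial\Delta^n)\to r(h_c\times\Delta^n).
\end{equation}
Cofibrations are monomorphisms and pushouts are computed levelwise, so this structure is left proper and cellular. The functor $r$ preserves tensors, and it is left Quillen for the projective structure on $\psh$.

Suppose that some objects of $\C$ are called \emph{elementary}, and that each object $c$ comes with a finite family of maps $c_i\to c$ from elementary objects, its \emph{pieces}. We assume that $e$ has no pieces.

\begin{defn}
The \emph{Segal map} of $c$ is $\coprod_i h_{c_i}\to h_c$. Let $\el\psh_*$ be the localization of $\psh_*$ at the reductions of the Segal maps. A map $f$ in $\psh$ is a \emph{Segal equivalence} if $rf$ is a weak equivalence in $\el\psh_*$.
\end{defn}

The fibrant objects of $\el\psh_*$ are the levelwise fibrant $X$ for which each map $X(c)\to\prod_i X(c_i)$ is a weak equivalence.

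\begin{example}
Take $\C=\om$ and $e=\eta$, and let the pieces of $T$ be the corollas at its vertices. The Segal core of $T$ is obtained by gluing these corollas along copies of $h_\eta$, and $rh_\eta$ is initial. So the reduced Segal map is the reduced core inclusion, and $\el\sset_*^{\om^{op}}$ is the projective model structure for Segal operads of \cite[\S 4]{bh}.

The Reedy variant in \cite{bh} localizes at the same maps, starting from the same levelwise weak equivalences and a larger class of cofibrations. The identity functor is therefore a Quillen equivalence between the two \cite[3.3.20]{hirschhorn}.
\end{example}

\begin{lem}\label{L:closure}
Segal equivalences include the Segal maps, the levelwise weak equivalences and the maps $X\to rX$. They satisfy two-out-of-three and are closed under retracts and homotopy colimits.
\end{lem}

\begin{proof}
Only the last claim needs an argument. Let $f$ be a map of diagrams which is objectwise a Segal equivalence, and let $f'$ be obtained by applying a functorial projective cofibrant replacement to each object. Then $rf'$ is an objectwise local equivalence between cofibrant objects, so $r\hocolim f'=\hocolim rf'$ is a local equivalence by (M4). Finally, $\hocolim f'$ and $\hocolim f$ are levelwise equivalent.
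\end{proof}

In particular, Segal equivalences are closed under the colimits and diagonals listed in (M4), and a pushout of an injective Segal equivalence is a Segal equivalence.

\section{Comparison with simplicial operads}\label{S:comparison}

Let $\V$ be the category of algebras over a theory whose sorts are the elementary objects of $\C$. Suppose given a functor $J\colon\C\to\V$ such that $Jc$ is free on one generator of sort $c$ when $c$ is elementary, and such that the pieces of any $c$ induce an isomorphism $\coprod_i Jc_i\cong Jc$. The \emph{nerve} of an algebra $A$ is the reduced presheaf
\[ NA(c)=\Hom(Jc,A)\cong\prod_i A(c_i). \]
The functor $N$ has a left adjoint $\tau$, with $\tau rh_c=Jc$. Applying both functors in each simplicial degree gives an adjunction between $\psh_*$ and the category $s\V$ of simplicial algebras.

For a family $M=(c_m)$ of elementary objects, let $F(M)=\coprod_m Jc_m$ be the free algebra on $M$. Its generators define a map
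\[ \kappa_M\colon\coprod_m h_{c_m}\to NF(M). \]

\begin{prop}\label{P:criterion}
If every $\kappa_M$ is a Segal equivalence, then
\[ \tau\colon\el\psh_*\rightleftarrows s\V :\! N \]
is a Quillen equivalence.
\end{prop}

\begin{proof}
By the product formula, $N$ takes fibrations and weak equivalences to levelwise ones. Since $\tau$ takes the reduced Segal maps to isomorphisms, we have a Quillen pair by (M2). A local equivalence between nerves of fibrant algebras is a levelwise weak equivalence, so evaluation at the elementary objects shows that $N$ reflects weak equivalences between fibrant objects. As $N$ preserves all weak equivalences, (M3) reduces us to showing that the unit $X\to N\tau X$ is a Segal equivalence for cofibrant $X$.

First let $X=rY$, where $Y$ is a coproduct of representables, and let $M$ be the family of all their pieces. Then $\tau X=F(M)$, and the composite
\[ \coprod_m h_{c_m}\to Y\to X\to N\tau X \]
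is $\kappa_M$. The first two maps are Segal equivalences, so the third is one too.

Next let $X$ be a cell complex on the maps \eqref{E:gen}. In any one simplicial degree, attaching a cell forms the coproduct with some copies of $rh_c$. Hence each $X_n$ is of the kind just considered. The unit of $X$ is the diagonal of the units of the $X_n$, so it is a Segal equivalence by Lemma~\ref{L:closure}. Every cofibrant object is a retract of a cell complex.
\end{proof}

Now let $\C=\om$, and let $\V$ be the category of one-colored operads. The operad $JT$ is obtained from $T$ by identifying all its colors. It is free on $V(T)$, and $N$ is the dendroidal nerve. We write $|m|$ for the arity of a generator or vertex $m$.

\begin{prop}\label{P:free}
For every free operad $F(M)$, the map $\kappa_M$ is a Segal equivalence.
\end{prop}

\begin{proof}
Let $I$ be the category of $M$-trees $T\to F(M)$ and maps over $F(M)$. By Lemma~\ref{L:subst}(1), the Segal map of $T$ is natural on $I$. We obtain a commutative square
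\[ \xymatrix{
\displaystyle\hocolim_{T\in I}\coprod_{v\in V(T)}h_{C_{|v|}} \ar[r]\ar[d] & \displaystyle\coprod_{m\in M}h_{C_{|m|}} \ar[d]^{\kappa_M}\\
\displaystyle\hocolim_{T\in I}h_T \ar[r] & NF(M)
} \]
in which the top map sends the summand of each vertex identically to the summand of its label. The left map is a Segal equivalence by Lemma~\ref{L:closure}.

Both horizontal maps are levelwise weak equivalences by Lemma~\ref{L:initial}. For the bottom map, the initial objects are given by Lemma~\ref{L:subst}(2). For the top map, take $y$ in the summand of $m$. Then $I_y$ is the category of $M$-trees with a chosen vertex labelled $m$, and the corolla labelled $m$ is initial. Now apply two-out-of-three.
\end{proof}

Propositions~\ref{P:criterion} and~\ref{P:free} prove Theorem~\ref{T:main}. The formulation in \cite[\S 5]{bh} follows. Let $\T$ be the theory of operads, so that $\T^{op}$ is the category of finitely generated free operads.

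\begin{cor}\label{C:theory}
Restriction along $J$ is a right Quillen equivalence
\[ J^*\colon\el\sset_*^{\T}\to\el\sset_*^{\om^{op}} \]
from the model category for reduced homotopy $\T$-algebras.
\end{cor}

\begin{proof}
Apply Section~\ref{S:local} to $\T^{op}$, with the generators as pieces and the initial algebra as $e$. Condition \eqref{E:R} holds because this algebra has at most one element of each sort. The resulting localization is $\el\sset_*^\T$. Here $\kappa_M$ is a Segal map if $M$ is finite, and a filtered colimit of Segal maps in general. So the corresponding nerve $N'\colon s\V\to\el\sset_*^\T$ is a right Quillen equivalence, which is the theorem of Badzioch and Bergner in this case.

The functor $J^*$ preserves levelwise fibrations and weak equivalences, and its left adjoint takes reduced Segal maps to reduced Segal maps. Thus $J^*$ is right Quillen. Since $N=J^*N'$, we conclude by (M3).
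\end{proof}

\section{Operads with a group action}\label{S:actions}

The informal definition in \cite[\S 6]{bh} asks only for an action on each $P(n)$. The comparison functors of \cite[\S 7]{bh} exist only under further conditions, which are built into the indexing categories. For the nerve to be a presheaf on $G\times\om$, the group must act by operad automorphisms. For it to be a presheaf on $\delom$, the action must commute with the symmetric groups, but need not respect composition. We use these two notions.

\subsection{A fixed group}

Regard $G$ as a category with one object. Reduced presheaves on $G\times\om$ are then $G$-objects in $\sset_*^{\om^{op}}$. The model category $\el\sset_*^{(G\times\om)^{op}}$ is obtained by localizing their projective structure at the free $G$-objects on the reduced Segal maps.

\begin{proof}[Proof of Theorem~\ref{T:fixed}]
A Quillen equivalence of cofibrantly generated model categories induces one between projective diagram categories \cite[11.6.5]{hirschhorn}. So Theorem~\ref{T:main} compares simplicial $G$-operads with the projective structure on $G$-objects in $\el\sset_*^{\om^{op}}$. This structure has the same generating cofibrations as $\el\sset_*^{(G\times\om)^{op}}$. In both, an object is fibrant exactly when its underlying dendroidal space is local. Cofibrations and fibrant objects determine a model structure \cite[E.1.10]{joyal}, so the two coincide.
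\end{proof}

\subsection{A varying group}

We recall the definitions from \cite[\S 7]{bh} and \cite{reedy}. A \emph{rooted action} $Q=(\A,P)$ of a category $\A$ on a colored operad $P$ assigns to each color an object of $\A$, its \emph{moment}. The moment of an operation is that of its output. For an operation $p$ and an arrow $f$ starting at its moment, there is an operation $f\bullet p$ with the same inputs, whose moment is the target of $f$. This action is unital and associative, and commutes with permutations of inputs.

For a tree $R$, the rooted action $\bi{n}{R}$ is characterized by the following property. A map $\bi{n}{R}\to Q$ is a pair
\[ \alpha\colon[n]\to\A,\qquad\beta\colon R\to P \]
such that $\alpha(0)$ is the moment of the image of the root. A map $\bi{n}{\varnothing}\to Q$ is just a functor $\alpha$. These objects span the full subcategory $\delom$ of rooted actions, and we write $NQ=\Hom(-,Q)$ for the associated presheaf.

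Take $\C=\delom$ and $e=\bi{0}{\varnothing}$. Only the objects $\bi{n}{\varnothing}$ map to $e$, so \eqref{E:R} holds. The elementary objects are $\bi{1}{\varnothing}$ and the $\bi{0}{C_n}$. The pieces of $\bi{n}{R}$ are the arrows $0\to k$ for $1\leq k\leq n$, together with the vertices of $R$. We regard a simplicial set as a presheaf supported on the objects $\bi{n}{\varnothing}$, so that these objects represent the simplices $\Delta[n]$. We write $B\A$ for the nerve of a category, and abbreviate $h_{\bi{0}{T}}$ to $h_T$.

Call $Z$ \emph{negligible} if $\varnothing\to Z$ is a Segal equivalence. Coproducts of copies of $\Delta[0]$ and $h_\eta$ are negligible, since $\bi{0}{\varnothing}$ and $\bi{0}{\eta}$ have no pieces. In particular each elementary representable has a negligible \emph{boundary}, consisting of the two vertices of $\Delta[1]$ or the $n+1$ edges of $h_{C_n}$.

\begin{lem}\label{L:attach}
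If $Y$ is obtained from $Y_0$ by attaching elementary representables $h_{c_m}$ along their boundaries, then $Y_0\amalg\coprod_m h_{c_m}\to Y$ is a Segal equivalence.
\end{lem}

\begin{proof}
It is the map on pushouts induced by replacing $\varnothing$ with the coproduct of the boundaries.
\end{proof}

The localization in \cite{bh} is at the inclusions of the Segal cores, which are the unions of the images of the pieces. It agrees with ours. Indeed, both sets of maps contain $\varnothing\to h_\eta$, so Lemmas~\ref{L:closure} and~\ref{L:attach} hold for both localizations. Each core is obtained by attaching its pieces along their boundaries to copies of $\Delta[0]$ and $h_\eta$. So in either localization it is equivalent to the coproduct of its pieces.

The next two propositions are proved in Section~\ref{S:technical}.

\begin{prop}\label{P:group}
If $H$ is the free group on a set $S$, then $\coprod_S\Delta[1]\to BH$ is a Segal equivalence.
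\end{prop}

\begin{prop}\label{P:action}
Let $H$ be a group, and let $Q=(H,P)$, where $P$ is free on a set $M$ among one-colored operads with a rooted $H$-action. Then
\[ BH\amalg\coprod_{m\in M}h_{C_{|m|}}\to NQ \]
is a Segal equivalence.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:varying}]
Let $\V$ be the category of rooted actions of groups on one-colored operads. For such an action $(H,P)$, restriction to the pieces gives
\[ \Hom(\bi{n}{R},(H,P))\cong H^n\times\prod_{v\in V(R)}P(|v|). \]
So this functor on $\V$ is represented by an object $J\bi{n}{R}$ which is free on the pieces, and we are in the setting of Proposition~\ref{P:criterion}. The free algebra on group generators $S$ and operations $M$ is the action $Q$ of Proposition~\ref{P:action}, with $H$ free on $S$. Its map $\kappa$ is the composite
\[ \coprod_S\Delta[1]\amalg\coprod_M h_{C_{|m|}}\to BH\amalg\coprod_M h_{C_{|m|}}\to NQ \]
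of two Segal equivalences.
\end{proof}

For both kinds of action, the initial algebra has at most one element of each sort. The proof of Corollary~\ref{C:theory} therefore applies unchanged, and gives the two Quillen equivalences with reduced homotopy algebras stated in \cite[\S 7]{bh}.

\section{Technical results}\label{S:technical}

\subsection{Proof of Proposition~\ref{P:group}}

The model for groups used here is due to Bousfield; see \cite[\S 6]{inverses}. The induction on horns below is a standard one; compare \cite{bp} and \cite{stenzel}.

By Lemma~\ref{L:attach}, any directed graph is Segal equivalent to the coproduct of its edges. For a set $V$, let $E(V)$ be the simplicial set whose simplices are all finite nonempty sequences in $V$. Let $X$ be either $\Delta[n]$ with base vertex $o=0$, or $E(V)$ with any base vertex $o$. The \emph{star} of $X$ is the graph of edges from $o$ to the other vertices. The star of $\Delta[n]$ includes by a Segal equivalence, by our choice of pieces.

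Taking the $0$th face is a bijection from the nondegenerate simplices of positive dimension starting at $o$ to the nondegenerate simplices not starting at $o$. The other faces of a simplex starting at $o$ again start at $o$. Hence $X$ is built from its star by attaching the nondegenerate $m$-simplices starting at $o$ along the horns $\Lambda^m_0$, for $m=2,3,\dots$ in turn. For $X=\Delta[n]$ with $n\geq2$, the next-to-last stage is $\Lambda^n_0$. By induction and two-out-of-three, each $\Lambda^n_0\to\Delta[n]$ with $n\geq2$ is a Segal equivalence. Therefore so is the inclusion of any star in $E(V)$.

We claim that $\Gamma\to E(V)$ is a Segal equivalence whenever $\Gamma$ is a directed graph on $V$ whose underlying graph is a tree. If $\Gamma$ has at most one edge, it is a star. Any larger finite $\Gamma$ is the union of two smaller trees meeting in one vertex $o$, with vertex sets $V_1$ and $V_2$. By induction, $\Gamma\to E(V_1)\cup E(V_2)$ is a Segal equivalence. So is $E(V_1)\cup E(V_2)\to E(V)$, since both sides are equivalent to the star at $o$. An infinite tree is the filtered union of its finite subtrees, which proves the claim.

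Take $\Gamma$ to be the Cayley tree of $H$, with edges $g\to sg$ for $g\in H$ and $s\in S$. The group acts freely on $\Gamma$ and $E(H)$ by right multiplication. So $\Gamma/H\to E(H)/H=BH$ is a Segal equivalence, and $\Gamma/H$ is a graph with edge set $S$. \qed

\subsection{Proof of Proposition~\ref{P:action}}

The argument for operads does not apply directly, because the objects of $\delom$ only allow arrows to act at the root and are therefore not closed under substitution. Instead we use an induction which treats $Q$ and the objects of $\delom$ together.

\begin{defn}
A \emph{basis} of a rooted action $(\A,P)$ consists of a set $B$ freely generating the colored operad $P$, a subset $M\subseteq B$, and a positive integer weight $w$ on $B$, subject to the conditions below. The weight of an operation is the sum of the weights in its $B$-tree. An operation is \emph{plain} if its leaves are in planar order and it does not lie in $B\setminus M$.
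\begin{enumerate}
\item The rule $(f,p)\mapsto f\bullet p$ is a bijection onto $B\setminus M$ from the pairs consisting of a plain operation $p$ and a nonidentity arrow $f$ starting at its moment.
\item We have $w(f\bullet p)=w(p)+1$ for these pairs, and $w(m)=1$ for $m\in M$.
\end{enumerate}
\end{defn}

Given a basis, every operation is a permutation of $g\bullet p$ for a unique arrow $g$, possibly an identity, and a unique plain $p$. It follows that
\begin{equation}\label{E:weight}
w(f\bullet q)\leq w(q)+1\quad\text{for all $f$ and $q$.}
\end{equation}

The action in Proposition~\ref{P:action} has a basis. Start with the free operad on $M$. At each stage, freely adjoin a generator $f\bullet p$, with the inputs of $p$, for each pair as in (1) not yet treated. On the union of the stages, define $f\bullet(g\bullet p)=(fg)\bullet p$ and extend equivariantly. Induction on the stage verifies the universal property.

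The same construction gives $\bi{k}{T}$ a basis with $M=V(T)$. Here $\A$ is $[k]$ together with an isolated object for each non-root edge, which serves as the moment of that edge. The root has moment $0$. We start with the operad $T$, and give each new generator $f\bullet p$ a new output color, whose moment is the target of $f$.

Let $Q$ have a basis, and let $x=(\alpha,\beta)\colon\bi{n}{R}\to Q$ with $R$ a tree. Write $\beta(\tot R)$ as a permutation of $g\bullet p$, and let $T$ be the $B$-tree of $p$. Let $f_1,\dots,f_k$ be the nonidentity arrows in the list
\[ g,\ \alpha(0\to1),\ \dots,\ \alpha(n-1\to n). \]
These data define a map $\bi{k}{T}\to Q$, the \emph{carrier} of $x$. The \emph{rank} of $x$ is $\rho(x)=(w(p)+k,\,k)$, and ranks are ordered lexicographically. The first coordinate is also $w(\beta(\tot R))$ plus the number of nonidentity arrows $\alpha(i-1\to i)$.

A map $(\alpha,\beta)\colon\bi{n}{R}\to c=\bi{k}{T}$ is \emph{full} if its carrier is $\id_c$. Write $a$ for the arrow $0\to1$. Up to permutation of inputs, fullness means that either
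\begin{enumerate}
\item[(i)] $\beta(\tot R)=\tot T$ and $\alpha$ has image $\{0,\dots,k\}$, or
\item[(ii)] $\beta(\tot R)=a\bullet\tot T$ and $\alpha$ has image $\{1,\dots,k\}$.
\end{enumerate}

\begin{lem}\label{L:carrier}
Let $y\colon c=\bi{k}{T}\to Q$ be a carrier, and let $R$ be a tree.
\begin{enumerate}
\item Composition with $y$ is a bijection from the full maps $\bi{n}{R}\to c$ to the maps $\bi{n}{R}\to Q$ with carrier $y$.
\item If $\varphi\colon\bi{n}{R}\to c$ is not full, then $\rho(y\varphi)<\rho(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p=y(\tot T)$. We suppress permutations of inputs.

(1) By (i) and (ii), $y\varphi$ has carrier $y$ whenever $\varphi$ is full. Conversely, let $(\alpha,\beta)$ have carrier $y$, with $\beta(\tot R)=g\bullet p$. A full lift must have type (i) if $g$ is an identity, and type (ii) otherwise. The lift of $\alpha$ is then forced: it increases by one exactly at the nonidentity arrows. In type (i), Lemma~\ref{L:subst} gives a unique root-preserving lift $R\to T$ of $\beta$. In type (ii), $g\bullet p$ is a generator, so $\beta$ sends one vertex to it and all other vertices to identities. The unique lift sends that vertex to $a\bullet\tot T$, with the same ordering of inputs, and the others to identities.

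(2) Write $\varphi=(\alpha,\beta)$ and $t=\beta(\tot R)$. If the moment of $t$ is one of the isolated objects, then $\alpha$ is constant and $t$ is a subtree of $T$ missing the root vertex. So $w(yt)<w(p)$, and we are done.

Otherwise $t$ has moment $j\in[k]$. We claim that every operation $t$ of moment $j$ satisfies
\[ w(yt)\leq w(p)+j. \]
If $j=0$, then $t$ is a subtree of $T$; the claim holds, with equality only for $t=\tot T$. If $j>0$ and $t$ is not an identity, then $t=(b\bullet q)\circ(t_1,\dots,t_l)$ for some arrow $b\colon i\to j$ with $i<j$. The operation $t'=q\circ(t_1,\dots,t_l)$ has moment $i$, and $w(yt)\leq w(yt')+1$ by \eqref{E:weight}. The claim follows by induction.

Since $\alpha$ has at most $k-j$ nonidentity steps, the first coordinate of $\rho(y\varphi)$ is at most $w(p)+k$. Suppose that equality holds. Then $w(yt)=w(p)+j$, and $\alpha$ has image $\{j,\dots,k\}$. The second coordinate is $k-j$ if $yt$ is plain, and $k-j+1$ otherwise. So we are done if $j\geq2$, and $j=0$ would make $\varphi$ full.

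If $j=1$, equality forces $t'=\tot T$ and $w(y(a\bullet q))=w(yq)+1>0$. As $\varphi$ is not full, some $t_i$ is a subtree of $T$ with a vertex. Thus the $B$-tree of $yt$ has at least two vertices. So $yt$ is plain, and the second coordinate is $k-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:action}]
For any $Q=(\A,P)$ with a basis, put
\[ K(Q)=B\A\amalg\coprod_{m\in M}h_{C_{|m|}}. \]
Let $N_\rho Q\subseteq NQ$ consist of $B\A$ and the maps of rank less than $\rho$. This is a subpresheaf by Lemma~\ref{L:carrier}. For $c=\bi{k}{T}$, put $\rho(c)=\rho(\id_c)=(|V(T)|+k,\,k)$. The lemma, applied to $\id_c$, shows that $N_{\rho(c)}c$ is the complement of the full maps in $h_c$.

The possible ranks have the order type of the natural numbers. If $\rho^+$ is the successor of $\rho$, the lemma gives a pushout
\[ \xymatrix{
\coprod_y N_{\rho(c)}c \ar[r]\ar[d] & N_\rho Q \ar[d]\\
\coprod_y h_c \ar[r] & N_{\rho^+}Q,
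} \]
where $y\colon c\to Q$ ranges over the carriers of rank $\rho$. We show that $K(Q)\to N_\rho Q$ is a Segal equivalence for all $\rho>(1,0)$, by induction on $\rho$ and for all $Q$ simultaneously.

The carriers of rank $(0,0)$ are the colors. They are attached to $B\A$ along $\Delta[0]\to h_\eta$, which is a Segal equivalence because both sides are negligible. The carriers of rank $(1,0)$ are the elements of $M$, attached along their boundaries. So Lemma~\ref{L:attach} starts the induction.

Now let $y\colon c=\bi{k}{T}\to Q$ be a carrier of rank $\rho>(1,0)$. We have $\rho(c)\leq\rho$ because weights are positive. Also $\rho(c)>(1,0)$, since a plain operation with at most one vertex has weight at most one. By induction, $K(c)\to N_{\rho(c)}c$ is a Segal equivalence. On the other hand, $K(c)$ is the coproduct of $\Delta[k]$, the corollas of $T$, and some copies of $\Delta[0]$. Comparing the Segal maps of $\bi{k}{\varnothing}$ and $c$ shows that $K(c)\to h_c$ is a Segal equivalence. By two-out-of-three, the left side of the square is an injective Segal equivalence. Hence so is the right side, and the induction is complete.

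Taking the union over $\rho$ shows that $K(Q)\to NQ$ is a Segal equivalence.
\end{proof}

\end{document}
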